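\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mcI}{\mathcal{I}}
\DeclareMathOperator{\Ord}{Ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Local integrability of rational functions in two variables by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese determined when a rational function whose denominator has no zeros in the bi-upper half-plane is locally in $L^{\p}(\R^2)$ near an isolated real zero of the denominator. We give a one-page proof of his test for all $1\le\p<\infty$. Necessity is a change of variables. For sufficiency we exchange the denominator for one of comparable size with well separated roots and expand in partial fractions. As consequences we recover Knese's basis and dimension theorems for the integrable numerators and Koll\'ar's description of the bounded ones.
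\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational function that is analytic on the bidisk may be singular at points of the two-torus, and its $L^{\p}$ class on the torus is one measure of how singular it is. A Cayley transform turns this into a local question. We are given a polynomial with no zeros in $\uhp^2$, where $\uhp$ is the upper half-plane, and with an isolated real zero at $(0,0)$. For which numerators is the quotient in $L^{\p}_{loc}$, that is, in $L^{\p}$ of some neighborhood of $(0,0)$ in $\R^2$?

Square integrability on the torus was studied by Knese \cite{K15}, and integrability of derivatives of rational inner functions by Bickel, Pascoe and Sola \cite{BPS}. Bickel, Knese, Pascoe and Sola \cite{BKPS} reduced the denominator to an explicit local model and conjectured the answer for $\p=\infty$. Koll\'ar \cite{Kollar} proved their conjecture using Zariski's theorem on integrally closed ideals. Finally, Knese \cite{K} answered the question for every $1\le \p<\infty$. For integrals of general real analytic ratios in the plane see Pramanik \cite{Pramanik}, and for bounded quotients on other domains see \cite{BKPS2,KPS}.

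The theorems below are not new. Our purpose is to prove them simply. The only earlier proof of the integrability test that we know is the one in \cite{K}, which combines Puiseux series, a matching of the branches of two curves, de Branges spaces and $L^{\p}$ duality. Ours uses Weierstrass division, partial fractions and one elementary integral.

\subsection{A first example}

The whole argument can be seen in the case of a double factor.

\begin{example}
Let $P=(u+ix^2)^2$ with $u=y+x$. This is the local model of $(2-z-w)^2$ at $(1,1)$. Regard the numerator $Q$ as a power series in $(x,u)$, and let $v$ be the least value of $m+2n$ among its monomials $x^mu^n$.

On the parabolas $u=sx^2$, with $s$ in a suitable interval, $|Q/P|$ is comparable to $|x|^{v-4}$, and the area element is $x^2\,dx\,ds$. Hence $Q/P\in L^{\p}_{loc}$ requires $v>4-3/\p$.

For the converse, note that $|P|$ is comparable on $\R^2$ to $|W|$, where $W=(u+ix^2)(u+2ix^2)$. Unlike $P$, this polynomial has simple roots in $u$, and
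\[
\frac{Q}{W}=\text{analytic}+\frac{Q(x,-ix^2)}{ix^2}\cdot\frac1{u+ix^2}-\frac{Q(x,-2ix^2)}{ix^2}\cdot\frac1{u+2ix^2}.
\]
Both coefficients vanish to order at least $v-2$, and $x^k/(u+ix^2)\in L^{\p}_{loc}$ when $k>2-3/\p$. So $v>4-3/\p$ is also sufficient. $\diamond$
\end{example}

\subsection{Main theorems}

Let $R=\C\{x,y\}$ be the ring of convergent power series. A bar on a polynomial or series conjugates its coefficients, and $\Ord$ is the order of vanishing at $x=0$. Throughout the paper,
\begin{equation}\label{model}
P=P_1\cdots P_M,\qquad P_j=y+q_j(x)+ix^{2L_j},
\end{equation}
where the $L_j$ are positive integers and $q_j\in\R[x]$ satisfies $q_j(0)=0$ and $\deg q_j<2L_j$. Factors may be repeated. We write
\[
\mcI^{\p}=\{Q\in R: Q/P\in L^{\p}_{loc}\}.
\]
By \cite{BKPS}, the question above reduces to denominators of the form \eqref{model}; the precise statement is recalled in Remark~\ref{stable}.

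\begin{definition}
For $1\le j,k\le M$ put
\[
O_{jk}=\min\{\Ord(q_j-q_k),\,2L_j,\,2L_k\},\qquad N_j=\sum_{k=1}^M O_{jk},
\]
so that $O_{jj}=2L_j$. For $Q\in R$, let $v_j(Q)$ be the exponent of the largest power of $x$ that divides $Q(x,\,x^{2L_j}s-q_j(x))$, where $s$ is a new variable, and let $v_j(0)=\infty$. In \cite{K} this number is written $O(2L_j,q_j,Q)$.
\end{definition}

The main theorem is the integrability test.

\begin{theorem}[Knese \cite{K}]\label{test}
Let $1\le\p<\infty$. A series $Q\in R$ lies in $\mcI^{\p}$ if and only if
\begin{equation}\label{cond}
v_j(Q)\ \ge\ N_j-\left\lceil\frac{2L_j+1}{\p}\right\rceil+1\qquad(j=1,\dots,M).
\end{equation}
\end{theorem}

The same proof settles the bounded case. The first equality below is due to Knese \cite{K}. The second was conjectured in \cite{BKPS} and proved by Koll\'ar \cite{Kollar}.

\begin{theorem}\label{bounded}
If $K=\max_j 2L_j$, then
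\[
\mcI^{K+1}=\mcI^{\infty}=\prod_{j=1}^M\,(y+q_j(x),\,x^{2L_j}).
\]
\end{theorem}

Since $|\bar P|=|P|$ on $\R^2$, each $\mcI^{\p}$ contains the ideal $(P,\bar P)$. The other main result of \cite{K} is a basis for the quotient. To state it, write $P=A+iB$ with $A,B\in\R[x,y]$.

\begin{definition}
A real number $t$ is \emph{proper} if $A+tB=\prod_{j=1}^M(y-b_j(x))$, where $b_j\in\R\{x\}$, $b_j\equiv-q_j \pmod{x^{2L_j}}$, and $\Ord(b_j-b_k)=O_{jk}$ for $j\ne k$.
\end{definition}

All but finitely many real $t$ are proper (Proposition~\ref{proper}). Knese's basis uses a proper $t$. We also allow $t=i$, for which $A+tB=P$ and we take $b_j=-q_j-ix^{2L_j}$. This choice gives a basis of explicit polynomials. In either case set
\[
F_k=\prod_{j>k}(y-b_j(x))\qquad(0\le k\le M).
\]

\begin{theorem}[Knese \cite{K}, for proper $t$]\label{basis}
Let $t$ be proper or equal to $i$.
\begin{enumerate}
\item[(a)] Every $Q\in R$ is congruent modulo $(P,\bar P)$ to exactly one sum $\sum_{k=1}^M c_k(x)F_k$ with $c_k\in\C[x]$ and $\deg c_k<N_k$.
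\item[(b)] Given $1\le\p<\infty$, the factors of $P$ can be numbered so that $Q\in\mcI^{\p}$ if and only if
\[
\Ord c_k\ \ge\ e_k:=\lfloor(2L_k+1)(1-1/\p)\rfloor+\sum_{j<k}O_{jk}\qquad(k=1,\dots,M).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Knese \cite{K}]\label{dim}
For $1\le\p<\infty$,
\[
\dim \mcI^{\p}/(P,\bar P)=\sum_{j<k}O_{jk}+\sum_{k=1}^M\left(\left\lceil\frac{2L_k+1}{\p}\right\rceil-1\right),
\]
while $\dim\mcI^{\infty}/(P,\bar P)=\sum_{j<k}O_{jk}$.
\end{theorem}

\section{Outline of the argument}

Knese \cite{K} expands the numerator by Lagrange interpolation in $y$, with $x$ as a parameter, and we borrow this idea. His nodes are the real roots of $A+tB$. They are defined only implicitly, so their mutual distances have to be found by matching them with the branches of $P$. He then proves two-sided estimates between an $L^{\p}$ norm and the values at the nodes, with separate work at $\p=1$. A last genericity argument converts orders of vanishing along the nodes into the numbers $v_j(Q)$.

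Two observations remove these steps. First, the real size of $P_j$ hardly changes if $ix^{2L_j}$ is replaced by $ijx^{2L_j}$. This replacement produces explicit complex nodes whose mutual distances have exactly the orders $O_{jk}$, even when $P$ has repeated factors. Second, interpolation is needed only for the upper estimate, because the lower estimate follows from the substitution that defines $v_j$. That substitution is a familiar device. Numerators are tested along curves in \cite{BKPS,Kollar,K}, and the Jacobian computation is the usual one for log canonical thresholds (see \cite{Mustata}).

Section~\ref{sec:test} contains the entire proof of Theorems~\ref{test} and~\ref{bounded}. Section~\ref{sec:basis} deduces Theorems~\ref{basis} and~\ref{dim}. There we keep the numbering rule of \cite{K} and, as \cite{K} does, the argument for additivity of intersection numbers from \cite[\S3.3]{Fulton}. The appendix shows that proper values of $t$ exist; none of the other proofs depends on it.

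\section{Proof of the integrability test}\label{sec:test}

Because $v_j(Q)-N_j$ is an integer or $\infty$, condition \eqref{cond} is equivalent to
\begin{equation}\label{strict}
v_j(Q)>N_j-\frac{2L_j+1}{\p}\qquad(j=1,\dots,M).
\end{equation}
We may assume $Q\neq0$. By the definition of $v_j$,
\begin{equation}\label{blowup}
Q(x,\,x^{2L_j}s-q_j(x))=x^{v_j(Q)}G_j(x,s),
\end{equation}
where $G_j$ is analytic near $\{0\}\times\C$ and $G_j(0,\cdot)\not\equiv0$. Substituting a power series in $x$ for $s$, we see that for $a\in\C\{x\}$,
\begin{equation}\label{curve}
a\equiv-q_j \pmod{x^{2L_j}}\quad\Longrightarrow\quad\Ord Q(x,a(x))\ge v_j(Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{test}]
\emph{Necessity.} Suppose $Q/P\in L^{\p}(U)$ for a neighborhood $U$ of $(0,0)$ in $\R^2$, and fix $j$. Choose $s_0\in\R$ with $G_j(0,s_0)\ne0$. If $\delta$ is small, then $|G_j|$ is bounded below on the box $0<x<\delta$, $|s-s_0|<\delta$. The substitution $y=x^{2L_j}s-q_j(x)$ maps this box injectively into $U$, with Jacobian $x^{2L_j}$. On the box,
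\[
|P_k|=|x^{2L_j}s+(q_k-q_j)+ix^{2L_k}|\le Cx^{O_{jk}}
\]
for every $k$, so $|P|\le C^Mx^{N_j}$. Therefore, for some $c>0$,
\[
\infty>\iint_U|Q/P|^{\p}\,dx\,dy\ \ge\ c\int_0^\delta x^{\p(v_j(Q)-N_j)+2L_j}\,dx.
\]
The exponent must exceed $-1$, and this is \eqref{strict}.

\smallskip
\emph{Sufficiency.} Assume \eqref{strict}. These inequalities are strict, so they survive a small increase of $\p$, and such an increase only shrinks $L^{\p}_{loc}$. We may therefore assume $\p>1$. Put
\[
a_j(x)=-q_j(x)-ij\,x^{2L_j},\qquad W=\prod_{j=1}^M(y-a_j(x)).
\]
On $\R^2$ we have $|y-a_j|\le j|P_j|$, so it suffices to show that $Q/W\in L^{\p}_{loc}$. For $j\ne k$, the real part of $a_k-a_j$ is $q_j-q_k$. Its imaginary part is $jx^{2L_j}-kx^{2L_k}$, which has order $\min\{2L_j,2L_k\}$. Hence
\begin{equation}\label{sep}
\Ord(a_j-a_k)=O_{jk}\qquad(j\ne k).
\end{equation}

Since $W(0,y)=y^M$, Weierstrass division gives $Q=HW+Q_0$, where $H\in R$ and $Q_0\in\C\{x\}[y]$ has degree less than $M$ in $y$. For small $x\neq0$ the roots $a_j(x)$ are distinct. Expanding $Q_0/W$ in partial fractions, we get
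\begin{equation}\label{pf}
\frac QW=H+\sum_{j=1}^M\frac{r_j(x)}{y-a_j(x)},\qquad r_j(x)=\frac{Q(x,a_j(x))}{\prod_{k\ne j}(a_j(x)-a_k(x))}.
\end{equation}
By \eqref{curve}, \eqref{sep} and \eqref{strict},
\begin{equation}\label{res}
\Ord r_j\ \ge\ v_j(Q)-N_j+2L_j\ >\ 2L_j-\frac{2L_j+1}{\p}.
\end{equation}
Translating and rescaling $y$ shows that $\int_\R|y-a_j(x)|^{-\p}\,dy$ is a constant multiple of $|x|^{2L_j(1-\p)}$, and the constant is finite because $\p>1$. So, for small $\epsilon$,
\[
\int_{-\epsilon}^{\epsilon}\int_\R\left|\frac{r_j(x)}{y-a_j(x)}\right|^{\p}dy\,dx
= C\int_{-\epsilon}^{\epsilon}|r_j(x)|^{\p}\,|x|^{2L_j(1-\p)}\,dx .
\]
By \eqref{res}, the last integrand is $O(|x|^{\alpha})$ for some $\alpha>-1$. Thus every term of \eqref{pf} is in $L^{\p}_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
On $\R^2$, both $|y+q_j|$ and $x^{2L_j}$ are at most $|P_j|$. So the product ideal lies in $\mcI^\infty$, which lies in $\mcI^{K+1}$. Now let $Q\in\mcI^{K+1}$. Theorem~\ref{test} gives $v_j(Q)\ge N_j$, so $x^{2L_j}$ divides $r_j$ by \eqref{res}. By \eqref{pf},
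\[
Q=HW+\sum_{j=1}^M r_j\prod_{k\ne j}(y-a_k).
\]
Each term belongs to the product ideal, because $y-a_k\in(y+q_k,x^{2L_k})$.
\end{proof}

\section{A basis for the integrability quotients}\label{sec:basis}

In this section $t$ is proper or $t=i$. It is clear from \eqref{blowup} that $v_j(Q_1Q_2)=v_j(Q_1)+v_j(Q_2)$, and that $v_j(c)=\Ord c$ for $c\in\C\{x\}$.

\begin{lemma}\label{orders}
For all $j$ and $k$ we have $v_k(y-b_j)=\Ord\bar P_k(x,b_j(x))=O_{jk}$.
\end{lemma}

\begin{proof}
By definition, $v_k(y-b_j)=\min\{2L_k,\Ord(q_k+b_j)\}$. Also $\bar P_k(x,b_j)=q_k+b_j-ix^{2L_k}$.

If $t$ is proper, then $q_k+b_j$ is real, so the two numbers in the lemma agree. Since $q_k\equiv-b_k\pmod{x^{2L_k}}$, they equal $\min\{2L_k,\Ord(b_j-b_k)\}=O_{jk}$.

If $t=i$, then $q_k+b_j=(q_k-q_j)-ix^{2L_j}$ and $\bar P_k(x,b_j)=(q_k-q_j)-i(x^{2L_j}+x^{2L_k})$. Both claims follow on looking at real and imaginary parts.
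\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
(a) Let $J_k=(F_k,\bar P)$. Since
\[
F_0=A+tB=\tfrac{1-it}2P+\tfrac{1+it}2\bar P,\qquad 1-it\ne0,
\]
we have a chain of ideals $(P,\bar P)=J_0\subset J_1\subset\dots\subset J_M=R$. Multiplication by $F_k$ maps $R/(y-b_k,\bar P)$ onto $J_k/J_{k-1}$.

This map is injective. Indeed, if $fF_k=g\,(y-b_k)F_k+h\bar P$, then $F_k$ divides $h\bar P$. By Lemma~\ref{orders}, no prime factor $y-b_j$ of $F_k$ divides $\bar P$. So $F_k$ divides $h$, and $f\in(y-b_k,\bar P)$.

By the same lemma, setting $y=b_k(x)$ identifies $R/(y-b_k,\bar P)$ with $\C\{x\}/(x^{N_k})$. Thus the elements $x^mF_k$ with $0\le m<N_k$ form a basis of $J_k/J_{k-1}$, and (a) follows.

\smallskip
(b) Put $\ell_j=\lfloor(2L_j+1)(1-1/\p)\rfloor=2L_j+1-\lceil(2L_j+1)/\p\rceil$. Then \eqref{cond} reads
\begin{equation}\label{ell}
v_j(Q)\ge\ell_j+\sum_{m\ne j}O_{jm}\qquad(j=1,\dots,M).
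\end{equation}
Give the number $M$ to a factor for which the right side is largest. Then delete that factor and repeat with the remaining ones. With this numbering,
\begin{equation}\label{greedy}
e_k\ \ge\ \ell_j+\sum_{m\le k,\ m\ne j}O_{jm}\qquad(j\le k).
\end{equation}

Suppose $\Ord c_k\ge e_k$. By \eqref{greedy} and Theorem~\ref{test}, applied to the denominator $P_1\cdots P_k$, we have $c_k/(P_1\cdots P_k)\in L^{\p}_{loc}$. Moreover $F_k/(P_{k+1}\cdots P_M)$ is locally bounded, because $y-b_j\in(y+q_j,x^{2L_j})$. Hence $c_kF_k\in\mcI^{\p}$. This proves that the conditions in (b) are sufficient.

Conversely, let $Q\in\mcI^{\p}$, and suppose $k$ is the largest index with $\Ord c_k<e_k$. By the previous paragraph, $Q_1=\sum_{j\le k}c_jF_j$ is also in $\mcI^{\p}$. Each $F_j$ with $j<k$ is divisible by $(y-b_k)F_k$, so $Q_1=TF_k$ for some $T\in R$ with $T(x,b_k(x))=c_k(x)$. By \eqref{curve}, $v_k(T)\le\Ord c_k<e_k$. Lemma~\ref{orders} now gives
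\[
v_k(Q_1)=v_k(T)+v_k(F_k)<e_k+\sum_{j>k}O_{jk}=\ell_k+\sum_{j\ne k}O_{jk},
\]
which contradicts \eqref{ell} for $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Apply Theorem~\ref{basis} with $t=i$. The number of free coefficients in $c_k$ is
\[
N_k-e_k=\left\lceil\frac{2L_k+1}{\p}\right\rceil-1+\sum_{j>k}O_{jk},
\]
and we sum over $k$. By Theorem~\ref{bounded}, the case $\p=\infty$ is the same as the case $\p=K+1$.
\end{proof}

\begin{remark}\label{stable}
Here is how the results apply to the question in the introduction. Let $S\in\C[x,y]$ have no zeros in $\uhp^2$ and no factor in common with $\bar S$, and let $S(0,0)=0$. It is proved in \cite{BKPS} (see Theorems 1.2 and 2.16 there) that
\[
S=u\prod_{j=1}^M(y+\phi_j),\qquad \phi_j=q_j(x)+x^{2L_j}\psi_j(x^{1/n}),
\]
where $u\in R$ is a unit, $n\geq 1$, the $q_j$ and $L_j$ are as in \eqref{model}, and each $\psi_j$ is analytic at $0$ with $\Im\psi_j(0)>0$. It is also proved there that $|S|$ and $|P|$ are comparable near $(0,0)$ in $\R^2$. So $Q/S\in L^{\p}_{loc}$ exactly when $Q\in\mcI^{\p}$. The same reduction is the starting point of \cite{K}.

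The classical formula for an intersection number in terms of Puiseux roots \cite[Chapter 4]{Wall} gives
\[
\dim R/(S,\bar S)=\sum_{j,k}\Ord(\phi_j-\bar\phi_k)=\sum_{j,k}O_{jk}.
\]
By Theorem~\ref{dim}, $\dim\mcI^2/(P,\bar P)=\sum_{j<k}O_{jk}+\sum_kL_k$ is half of this number, as was shown in \cite{K}. $\diamond$
\end{remark}

\section{Appendix: Proper values of $t$}

The following result is from \cite[\S3]{K}, which builds on a factorization in \cite{BKPS}. We include a direct proof so that Knese's form of Theorem~\ref{basis} is also self-contained.

\begin{prop}\label{proper}
All but finitely many $t\in\R$ are proper.
\end{prop}

\begin{proof}
Fix $j$, and let $m$ be the number of indices $k$ with $P_k=P_j$. Substitute $y=x^{2L_j}s-q_j(x)$ in $P_k$, divide by $x^{O_{jk}}$, and set $x=0$. The result is
\begin{itemize}
\item a nonzero constant, if $O_{jk}<2L_j$;
\item $s+i$, if $P_k=P_j$;
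\item $s+\gamma_k$ in the remaining case, where $L_k>L_j$ and $q_k-q_j=\gamma_kx^{2L_j}+O(x^{2L_j+1})$ with $\gamma_k\in\R$.
\end{itemize}
Let $g(s)$ be the product of the factors of the third kind. On $\R^2$ we have $A+tB=\Re((1-it)P)$. Therefore $x^{-N_j}(A+tB)(x,x^{2L_j}s-q_j)$ is a real polynomial whose value at $x=0$, for real $s$, is $g(s)h_t(s)$. Here
\[
h_t(s)=\Re\big((1-it)\lambda(s+i)^m\big)
\]
and $\lambda\ne0$ is the product of the constants.

For a fixed $w\ne0$, the equation $\Re((1-it)w)=0$ has at most one real solution $t$. So, after excluding finitely many $t$, we have $\Re((1-it)\lambda)\neq0$, and $h_t$ is nonzero at every root of $g$. As $s$ runs through $\R$, the argument of $(s+i)^m$ decreases from $m\pi$ to $0$. Hence $h_t$ has $m$ distinct real zeros, and these are simple zeros of $gh_t$. The implicit function theorem continues them to $m$ series in $\R\{x\}$. We label these series $\sigma_k$, using the indices $k$ with $P_k=P_j$. Doing this for each distinct factor of $P$, we obtain roots $b_k=x^{2L_k}\sigma_k-q_k$ of $A+tB$ for $k=1,\dots,M$.

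Let $j\ne k$ with $L_j\le L_k$. Then $b_j-b_k\equiv q_k-q_j\pmod{x^{2L_j}}$, so $\Ord(b_j-b_k)=O_{jk}$ if $O_{jk}<2L_j$. If instead $O_{jk}=2L_j$, the coefficient of $x^{2L_j}$ in $b_j-b_k$ is $\sigma_j(0)-\sigma_k(0)$ when $P_k=P_j$, and $\sigma_j(0)+\gamma_k$ otherwise. It is nonzero by construction, so again $\Ord(b_j-b_k)=O_{jk}$. In particular the $b_j$ are distinct. Since $A+tB$ is monic of degree $M$ in $y$, it equals $\prod_j(y-b_j)$.
\end{proof}

\end{document}
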